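\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,bm}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\renewcommand{\eqref}[1]{Eq.~(\ref{#1})}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\vth}{v_{\text{th}}}

\begin{document}

\title{Kappa distribution and superstatistics from particle correlations,\\ without an ensemble function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kappa distribution of plasma velocities has been derived from a linear relation between the kinetic energy of a test particle and that of its environment. That derivation and its successors also postulate that the many-particle distribution is a function of the total energy. In this work we remove the postulate. For $N$ identical particles, we prove that a linear conditional mean and a constant conditional relative variance place the single-particle energy distribution within $O(N^{-1/2})$ of the kappa form, although they do not determine it exactly. In the thermodynamic limit the result is exact. There we classify all states obeying a general balance law for the conditional mean, and obtain both the Boltzmann factor and the distribution of temperatures as consequences. Three choices of this law yield gamma, log-normal and inverse-gamma superstatistics, which answers a question left open by Davis \emph{et al.} Finally, if the linear relation holds in every inertial frame, then isotropy of the pressure suffices to produce a kappa distribution, necessarily with $\kappa>3$.
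\end{abstract}

\maketitle

\section{Introduction}

Weakly collisional plasmas often remain in steady states whose velocity distributions have suprathermal tails~\cite{Pierrard}. The standard model for a particle of mass $m$ is the kappa distribution,
\begin{equation}
\label{eq:kappa}
P(\bm v|\kappa,\vth)\propto\left[1+\frac{1}{\kappa-\frac32}\frac{\bm v^2}{\vth^2}\right]^{-(\kappa+1)},\qquad \kappa>\frac32 .
\end{equation}
In superstatistics~\cite{BeckCohen} it is a mixture of Maxwellians with a gamma-distributed inverse temperature $\beta$. The gamma law is one of three universality classes, the others being the log-normal and inverse-gamma laws~\cite{BCS}.

Davis \emph{et al.}~\cite{Davis2023} replaced the assumption of a gamma law by a requirement on correlations: the most probable kinetic energy of a test particle must be linear in the kinetic energy of its environment. They also asked whether requirements of this kind can produce the other two classes. Their argument takes place within states of the form
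\begin{equation}
\label{eq:postulate}
P(\bm v_1,\ldots,\bm v_N)=p_N\Big(\sum_{i=1}^N \frac{m\bm v_i^2}{2}\Big),
\end{equation}
which we will call the \emph{ensemble postulate}. Later work has obtained superstatistics as a thermodynamic limit~\cite{Davis2025} and the kappa distribution as the limiting marginal of an inverse-gamma ensemble~\cite{Davis2026a}, and has reconstructed the three classes from logarithmic moments~\cite{Davis2026b}. These results assume either an ensemble depending only on the energy or superstatistics itself (see also the review in Ref.~\cite{Review}). Yet \eqref{eq:postulate} asserts that probability is spread uniformly over each energy shell, which is a strong assumption for a plasma with few collisions.

The closest results in statistics have a similar limitation. Jewell~\cite{Jewell} showed that conjugate priors give linear predictions, and Diaconis and Ylvisaker~\cite{DY} proved the converse, both within a given exponential family. Arellano-Valle, Bolfarine and Iglesias~\cite{ABI} characterized the Student $t$ model, which is the kappa model, by a linear prediction together with orthogonal invariance, which is \eqref{eq:postulate}.

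In this work the ensemble postulate is replaced by symmetry under relabelling of the particles. We obtain four results.
\begin{enumerate}
\item For finite $N$, two conditional moments of the energy determine the kappa distribution up to an error $O(N^{-1/2})$ (Section~\ref{sec:finite}). For $3/2<\kappa<\infty$ these hypotheses follow from those of Ref.~\cite{Davis2023}, and the converse implication fails.
\item In the thermodynamic limit, a balance law for the conditional mean by itself forces a Boltzmann factor and fixes the distribution of $\beta$ (Section~\ref{sec:temp}).
\item With one condition on the variance, this law characterizes each of the three universality classes exactly (Section~\ref{sec:classes}).
\item Linearity in four inertial frames, together with isotropic pressure, gives \eqref{eq:kappa} with no condition on the variance of the energy (Section~\ref{sec:galileo}).
\end{enumerate}
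The next two sections set up the notation and collect the properties of the kappa ensemble that we need.

\section{Steady states of identical particles}
\label{sec:setup}

Let $k_i\defeq m\bm v_i^2/2$ and $K_n\defeq k_1+\cdots+k_n$. Throughout, the joint distribution is symmetric under permutations of the particles, and $\av{k_1}<\infty$. We regard the first $n$ particles as the environment and particle $n+1$ as the test particle, and write $\av{\cdot}_n$ for the expectation conditional on the environment.

Up to Section~\ref{sec:classes}, all statements about energies hold whether a particle is described by its velocity or only by its energy. The second reading gives the weaker hypotheses. Under \eqref{eq:postulate}, both amount to conditioning on $K_n$ as in Ref.~\cite{Davis2023}.

Any affine dependence of $\av{k_{n+1}}_n$ on $K_n$ with nonzero slope can be written as the \emph{linear law}
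\begin{equation}
\label{eq:linear}
(n+\nu)\av{k_{n+1}}_n=R_n,\qquad R_n\defeq E_0+K_n .
\end{equation}
Averaging over particle $n$ and using symmetry gives $(n+\nu)\av{k_n}_{n-1}=R_{n-1}+\av{k_n}_{n-1}$. The law therefore passes from $n$ to $n-1$ with the same $\nu$ and $E_0$. In particular,
\begin{equation}
\label{eq:pair}
(1+\nu)\av{k_2}_1=E_0+k_1,\qquad \nu\av{k_1}=E_0 .
\end{equation}
If $k_1$ is not constant, \eqref{eq:pair} determines $\nu$ and $E_0$, so these parameters cannot depend on $n$.

By a state in the \emph{thermodynamic limit} we mean an infinite symmetric sequence of particles. Every superstatistical mixture of Maxwellians defines such a state. By the de Finetti--Hewitt--Savage theorem~\cite{HS}, the empirical distribution of the particles converges to a random probability measure $F$, and given $F$ the particles are independent with law $F$. We write $F[g]\defeq\int g\,dF$. For integrable $g$, martingale convergence gives
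\begin{equation}
\label{eq:levy}
\av{g(\bm v_{n+1})}_n=\av{F[g]}_n\longrightarrow F[g]\quad\text{almost surely.}
\end{equation}
Symmetry places no restriction on the shape of $F$, so no temperature is defined at this stage.

\section{Conditional moments of the kappa ensemble}
\label{sec:ref}

For $s,\nu,E_0>0$, let $A_n\defeq s(n+\nu)$ and consider the density of energies
\begin{equation}
\label{eq:ref}
P_\kappa(k_1,\ldots,k_N)\propto R_N^{-(A_N+1)}\prod_{i=1}^N k_i^{s-1}.
\end{equation}
Here $2s$ plays the role of the number of degrees of freedom per particle. For $s=3/2$ this is the ensemble obtained in Ref.~\cite{Davis2023}, whose parameters are $1/u=1+3\nu/2$ and $u\beta_S=1/E_0$.

Integrating out $k_N$ gives the same form with $N-1$ in place of $N$. The conditional density of $k_{n+1}$ is therefore
\begin{equation}
\label{eq:phin}
\varphi_n(k)\propto k^{s-1}(R_n+k)^{-(A_n+s+1)},
\end{equation}
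and we denote its cumulative distribution by $\Phi_n$. Its moments of order $j<A_n+1$ are
\begin{equation}
\label{eq:moments}
\av{k_{n+1}^j}_n=c_{n,j}R_n^j,\qquad c_{n,j}\defeq\prod_{i=0}^{j-1}\frac{s+i}{A_n-i},
\end{equation}
the case $j=1$ being \eqref{eq:linear}. We abbreviate $\varphi\defeq\varphi_0$ and $\Phi\defeq\Phi_0$. For $s=3/2$, $\varphi$ is the energy distribution of \eqref{eq:kappa} with
\begin{equation}
\label{eq:params}
\kappa=\frac32(1+\nu),\qquad \frac{m\vth^2}{2}=\frac{2E_0}{3\nu}.
\end{equation}
The pair slope $1/(1+\nu)=3/(2\kappa)$ is the known energy correlation coefficient of this ensemble~\cite{LM}.

\section{Derivation of the kappa distribution for a finite system}
\label{sec:finite}

Fix $s\geq1/2$ and $\nu,E_0>0$, and consider any symmetric state of $N\geq3$ particles. We require only that
\begin{equation}
\label{eq:req}
\av{k_N}_{N-1}=c_{N-1,1}R_{N-1},\qquad \av{k_N^2}_{N-1}=c_{N-1,2}R_{N-1}^2 .
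\end{equation}
That is, the mean energy of the test particle is linear in the energy of its environment, and its relative variance does not depend on the environment. The value of the relative variance fixes $s$. We will show that \emph{\eqref{eq:req} implies}
\begin{equation}
\label{eq:main}
\sup_{x>0}\big|P(k_1\leq x)-\Phi(x)\big|\leq\frac{C}{\sqrt N},
\end{equation}
\emph{where $C$ depends only on $s$ and $\nu$.}

Below, $C$ denotes any such constant. By enlarging it we may assume that $N$ is large. Put $J\defeq\lfloor N/20\rfloor$ and $n_*\defeq N+1-J$. For large $N$ we have $J\geq\max(2,s)$ and, for $n\geq n_*$ and $2\leq j\leq J$,
\begin{equation}
\label{eq:ineq}
A_n\geq2J,\qquad c_{n,j}\leq c_{n,2}\leq4c_{n,1}^2<\frac{c_{n,1}}{32}<\frac1{32}.
\end{equation}

The first step is to show that each particle removed from the environment determines one more moment:
\begin{equation}
\label{eq:claim}
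\av{k_{n+1}^j}_n=c_{n,j}R_n^j\qquad\text{for } n_*\leq n\leq N-1,\quad j\leq N+1-n .
\end{equation}
The idea of generating higher moments from two conditional ones comes from characterizations of Gaussian sequences and quadratic harnesses~\cite{BP,BMW}.

We use downward induction, the case $n=N-1$ being \eqref{eq:req}. Assume the claim for $n+1$, fix the first $n$ particles, and take all averages conditionally on them. Write $X=k_{n+1}$, $Y=k_{n+2}$, $R=R_n$, $c_j=c_{n+1,j}$ and $l=N-n\geq2$. The pair $(X,Y)$ is symmetric, and
\begin{equation}
\label{eq:XY}
\av{Y^j|X}=c_j(R+X)^j,\qquad j\leq l .
\end{equation}

We must first prove that $\av{X^{l+1}}$ is finite. Since $c_2\leq1/4$, we have $\av{Y^2|X}\leq(R^2+X^2)/2$. For bounded, continuous, nondecreasing and concave $\phi$, Jensen's inequality gives
\[
\av{\phi(X^2)}=\av{\phi(Y^2)}\leq\av{\phi\big((R^2+X^2)/2\big)}.
\]
The function $x\mapsto\phi((R^2+x)/2)$ is of the same type, so iteration yields $\av{\phi(X^2)}\leq\phi(R^2)$. Taking $\phi(x)=\min(x,M)$ and $M\to\infty$, we find $\av{X^2}\leq R^2$.

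Next, the Paley--Zygmund inequality shows that, given $X$, the event $Y\geq c_1(R+X)/2$ has probability at least $c_1^2/(4c_2)\geq1/16$. Hence $\av{\min(Y,M)|X}\geq(c_1/32)\min(X,M)$. If $\av{X^j}<\infty$ for some $2\leq j\leq l$, then
\begin{equation}
\begin{split}
\frac{c_1}{32}\av{X^j\min(X,M)}&\leq\av{X^j\min(Y,M)}=\av{Y^j\min(X,M)}\\
&\leq c_j\av{X^j\min(X,M)}+c_j\av{X\big[(R+X)^j-X^j\big]}.
\end{split}
\end{equation}
The last term involves a polynomial of degree $j$, so it is finite and independent of $M$. Because $c_j<c_1/32$, letting $M\to\infty$ gives $\av{X^{j+1}}<\infty$. All moments up to order $l+1$ are thus finite.

Symmetry and \eqref{eq:XY} now give
\begin{equation}
\av{X^j}=c_j\av{(R+X)^j}\quad(j\leq l),\qquad c_1\av{X^l(R+X)}=\av{X^lY}=c_l\av{X(R+X)^l}.
\end{equation}
Since $c_j<1$ and $c_l\neq c_1$, these equations determine $\av X,\ldots,\av{X^{l+1}}$ successively. The ensemble in \eqref{eq:ref} obeys the same equations, so the solution is \eqref{eq:moments}. This proves \eqref{eq:claim}.

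The second step turns these moments into a bound on the conditional distribution. From now on $n=n_*$ and $A=A_n$. Let $z\defeq\pm\sqrt{Ak_{n+1}/R_n}$, with an independent fair sign. By \eqref{eq:claim}, the conditional moments of $z$ up to order $2J$ coincide with those obtained from $\varphi_n$, and
\[
\av{z^{2J}}_n=\prod_{i<J}\frac{(s+i)A}{A-i}\leq(4J)^J .
\]
By Taylor's theorem and $(2J)!\geq(2J/e)^{2J}$, the difference $\Delta$ of the two characteristic functions satisfies
\[
|\Delta(t)|\leq\frac{2(4J)^Jt^{2J}}{(2J)!}\leq2\Big(\frac tT\Big)^{2J},\qquad T\defeq\frac{\sqrt J}{e}.
\]
Under $\varphi_n$, the density of $z$ is
\[
\frac{\Gamma(A+s+1)}{A^s\,\Gamma(s)\Gamma(A+1)}\,|z|^{2s-1}\Big(1+\frac{z^2}{A}\Big)^{-(A+s+1)}.
\]
It has a bound $b$ depending only on $s$, because $s\geq1/2$ and $(1+z^2/A)^A\geq(1+z^2/s)^s$ for $A\geq s$. Esseen's smoothing inequality~\cite{Feller} bounds the difference of the two cumulative distributions by $\pi^{-1}\int_{-T}^T|\Delta(t)/t|\,dt+24b/(\pi T)$. The integral is at most $2/J$. Therefore, for almost every environment,
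\begin{equation}
\label{eq:condbound}
\sup_x\big|P(k_{n+1}\leq x|\text{environment})-\Phi_n(x)\big|\leq\frac C{\sqrt N}.
\end{equation}

The third step averages over the environment, whose distribution is unknown. We do so by Stein's method~\cite{Stein}. Fix $x>0$ and define
\[
h(k)\defeq\bm 1_{k\leq x}-\Phi(x),\qquad
\gamma(k)\defeq\frac{\Phi(\min(k,x))\,[1-\Phi(\max(k,x))]}{k\varphi(k)},\qquad g(k)\defeq\frac{\gamma(k)}{E_0+k}.
\]
Then $[k(E_0+k)\varphi g]'=\varphi h$, that is,
\begin{equation}
\label{eq:stein}
k(E_0+k)g'+s(E_0-\nu k)g=h .
\end{equation}

The ratio $\varphi(tk)/\varphi(k)$ increases with $k$ for $t<1$ and decreases for $t>1$. Integrating over $t$ shows that $\Phi/(k\varphi)$ increases and $(1-\Phi)/(k\varphi)$ decreases. Hence $\gamma$ increases up to $k=x$ and decreases afterwards. The same monotonicity bounds its maximum by $1/[2\bar k\varphi(\bar k)]$, where $\bar k$ is the median of $\varphi$. This bound depends only on $s$ and $\nu$.

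Now introduce
\begin{equation}
r(k)\defeq\frac{(1+\nu)(R_n+k)}{(n+1+\nu)(E_0+k)},\qquad \Psi(k)\defeq rh+s(1+\nu)(r-1)kg .
\end{equation}
Applying \eqref{eq:pair} to each particle of the environment gives $\av{r(k_{n+1})|k_{n+1}}=1$, and so
\begin{equation}
\label{eq:psimean}
\av{\Psi(k_{n+1})}=\av{h(k_{n+1})}=P(k_1\leq x)-\Phi(x).
\end{equation}
On the other hand, Eqs.~(\ref{eq:phin}) and (\ref{eq:stein}) give
\[
\varphi_n\Psi=\frac{1+\nu}{n+1+\nu}\big[k(R_n+k)\varphi_n\,g\big]',
\]
so that $\int_0^\infty\varphi_n\Psi\,dk=0$ for every environment.

The functions $r$, $h$ and $k/(E_0+k)$ are monotone, $0<r\leq r(0)$, and $\gamma$ is bounded and unimodal. The total variation of $\Psi$ is therefore at most $C[1+r(0)]$, uniformly in $x$. Integration by parts and \eqref{eq:condbound} yield
\[
\big|\av{\Psi(k_{n+1})}_n\big|\leq\frac{C[1+r(0)]}{\sqrt N}.
\]
Finally, $\av{R_n}=E_0(n+\nu)/\nu$ gives $\av{r(0)}\leq(1+\nu)/\nu$. Averaging and using \eqref{eq:psimean} proves \eqref{eq:main}.

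\vspace{5pt}
Some error term is unavoidable: \emph{for $s=3/2$, $2\kappa$ not an integer and any $N\geq3$, there is a state obeying \eqref{eq:req} whose single-particle distribution is not $\varphi$.} In this case no $A_n$ is an integer, so the product in \eqref{eq:moments} defines $c_{n,j}$ for all $j$. Let $I=[E_0,2E_0]$ and $J_n=2^{N+1-n}$. Take a bounded $q_1\neq0$ on $I$, orthogonal to all polynomials of degree at most $J_1$. We construct bounded symmetric functions $q_n$ on $I^n$ such that
\begin{equation}
\label{eq:qn}
\int_I dk_n\,k_n^j\,q_n=c_{n-1,j}R_{n-1}^j\,q_{n-1},\qquad 0\leq j\leq J_n .
\end{equation}

Let $\Pi_i$ be the orthogonal projection onto polynomials of degree at most $J_n$ in $k_i$. Together with symmetry, \eqref{eq:qn} prescribes functions $d_i$ that must equal $\Pi_iq_n$. The mixed moment of $d_n$ of orders $a,b\leq J_n$ in $k_{n-1},k_n$ is zero for $n=2$, and for $n\geq3$ it is
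\[
\Big[c_{n-1,b}\sum_{j=0}^b\binom bj c_{n-2,a+j}\Big]R_{n-2}^{a+b}\,q_{n-2}.
\]
For large $\nu$ the bracket is the coefficient of a mixed conditional moment of \eqref{eq:ref}, so it is symmetric in $a$ and $b$. Being rational in $\nu$, it is symmetric wherever it is defined. Thus $\Pi_id_j=\Pi_jd_i$, and for nonempty $B\subseteq\{1,\ldots,n\}$ the function $d_B\defeq(\prod_{j\in B}\Pi_j)d_i$ does not depend on the choice of $i\in B$. The sum $q_n\defeq\sum_B(-1)^{|B|+1}d_B$ satisfies $\Pi_iq_n=d_i$, because all other terms cancel in pairs. For small $\epsilon\neq0$, $P_\kappa+\epsilon q_N$ is then a symmetric probability density that obeys \eqref{eq:req} and has marginal $\varphi+\epsilon q_1$.

\section{Emergence of the inverse temperature}
\label{sec:temp}

We now pass to the thermodynamic limit. In every symmetric state, $\av{k_{n+1}}_n$ and $K_n/n$ have the same limit $F[k]$, so what distinguishes one state from another is their difference at finite $n$. We prescribe it through the \emph{balance law}
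\begin{equation}
\label{eq:balance}
\av{n\,k_{n+1}+w(k_{n+1})}_n=K_n,\qquad n=0,1,2,\ldots,
\end{equation}
where $w$ is continuous and polynomially bounded, with $\av{|w(k_1)|}<\infty$. The linear law is the case $w(k)=\nu k-E_0$.

For a single-particle probability measure $\omega$, define
\[
Z_\omega(\beta)\defeq\omega[e^{-\beta k}],\qquad T_\beta\omega\defeq\frac{e^{-\beta k}\,\omega}{Z_\omega(\beta)},\qquad W_\omega(\beta)\defeq(T_\beta\omega)[w].
\]
Let $I_\omega$ be the interior of the set where $Z_\omega$ is finite. It is an interval unbounded above. We call a measure \emph{monoenergetic} if it is concentrated on a single value of $k$.

We will show that \emph{\eqref{eq:balance} holds if and only if the state is a mixture of states of the following two kinds:}
\begin{enumerate}
\item[(a)] \emph{$F=T_\beta\omega$, where $\omega$ is fixed and not monoenergetic, and $\beta$ has a density on $I_\omega$ that tends to zero at both ends and is given by}
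\begin{equation}
\label{eq:pbeta}
P(\beta|\omega)\propto\exp\Big(\int^\beta d\beta'\,W_\omega(\beta')\Big);
\end{equation}
\item[(b)] \emph{all particles have the same energy, and this energy is a zero of $w$.}
\end{enumerate}
Case (a) is a superstatistics in which $\omega$ acts as the density of states. The proof converts an integration by parts formula for $F$ into a statement about exponential tilting, an idea with precedents in population genetics~\cite{Handa} and spin glasses~\cite{Panchenko}.

For a functional $H$ of $F$, let $DH(F)\defeq-\partial_tH(T_tF)|_{t=0^+}$. For bounded $g$ we have $DF[g]=F[kg]-F[k]F[g]$. Multiply \eqref{eq:balance} by a product $g_1(\bm v_1)\cdots g_n(\bm v_n)$ of bounded functions and average, conditioning first on $F$. The result is
\[
\Big\langle\big(nF[k]+F[w]\big)\prod_iF[g_i]\Big\rangle=\Big\langle\sum_iF[kg_i]\prod_{j\neq i}F[g_j]\Big\rangle .
\]
Such products determine conditional expectations, so the balance law is equivalent to
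\begin{equation}
\label{eq:ibp}
\av{DH(F)}=\av{F[w]\,H(F)}
\end{equation}
for all monomials $H=\prod_iF[g_i]$. The identity extends to $H=\phi(F[g_1],\ldots,F[g_n])$ with $\phi$ of class $C^1$. Indeed, $\phi$ and its gradient can be approximated uniformly on compact sets by a polynomial and its gradient, and $|DF[g]|\leq2\sup|g|\,F[k]$ is integrable.

Next we apply \eqref{eq:ibp} to $H(T_tF)$, for a monomial $H$ and $t>0$. This requires a cutoff, since the denominator $L\defeq F[e^{-tk}]>0$ may be small. Let $\chi$ be smooth, equal to 0 on $(-\infty,1]$ and to 1 on $[2,\infty)$. Then \eqref{eq:ibp} applies to $\chi(L/\epsilon)H(T_tF)$.

The mean energy $(T_tF)[k]$ is nonincreasing in $t$, its derivative being minus a variance. Hence $D(H\circ T_t)=(DH)\circ T_t$ is bounded by a constant times $F[k]$. Also $DL=L\big((T_tF)[k]-F[k]\big)$, so that
\[
|D\chi(L/\epsilon)|\leq2\sup|\chi'|\;F[k]\,\bm 1_{L\leq2\epsilon}.
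\]
Dominated convergence removes the cutoff as $\epsilon\to0$. Integrating over $t$, we obtain
\begin{equation}
\label{eq:flow}
\av{H(F)}-\av{H(T_tF)}=\int_0^tdt'\,\av{F[w]\,H(T_{t'}F)} .
\end{equation}
Both sides are integrals of $H$ against finite signed measures. Monomials are closed under multiplication and generate the $\sigma$-algebra, so by the monotone class theorem \eqref{eq:flow} holds for every bounded measurable $H$.

The map $T_t$ fixes each monoenergetic measure, and sends no other measure to a monoenergetic one. For $H$ supported on monoenergetic measures, \eqref{eq:flow} therefore reads $\av{F[w]H}=0$. This gives case (b).

For any other $F$, the mean $(T_tF)[k]$ is continuous and strictly decreasing on $I_F$. Its range is an open interval, common to all tilts of $F$. Take the first rational number of this interval in a fixed enumeration, and let $\omega$ be the tilt of $F$ with that mean. Then $F=T_\beta\omega$ for a unique $\beta$. The coordinates $(\omega,\beta)$ are measurable, since the range and the required tilt are given by suprema and infima over rational $t$. In these coordinates $T_t$ is the translation $(\omega,\beta)\mapsto(\omega,\beta+t)$.

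Take $H=a(\omega)g(\beta)$ in \eqref{eq:flow}, with $a$ bounded and $g\in C^1_c(\mathbb R)$, and differentiate at $t=0$. We find
\[
-\av{a(\omega)g'(\beta)}=\av{a(\omega)W_\omega(\beta)g(\beta)}.
\]
Letting $g$ run through a countable dense set, we conclude that for almost every $\omega$ the conditional law of $\beta$ satisfies
\begin{equation}
\label{eq:ode}
\frac{\partial}{\partial\beta}P(\beta|\omega)=W_\omega(\beta)P(\beta|\omega)
\end{equation}
in the sense of distributions on the whole real line.

The right-hand side is a finite measure, so the conditional law has a density. The right-hand side is then an integrable function, so the density is absolutely continuous on $\mathbb R$ and tends to zero at infinity. It vanishes to the left of $I_\omega$, and hence also at a finite endpoint. Solving \eqref{eq:ode} on $I_\omega$, where $W_\omega$ is continuous, gives case (a).

Conversely, in case (a) and for a monomial $H$, the derivative of $P(\beta|\omega)H(T_\beta\omega)$ with respect to $\beta$ is $P(\beta|\omega)(W_\omega H-DH)$. Its integral over $I_\omega$ is zero, which is \eqref{eq:ibp}. In case (b) both sides of \eqref{eq:ibp} vanish. This completes the proof.

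Since the density in \eqref{eq:pbeta} is positive on all of $I_\omega$, we also obtain the following \emph{persistence property}: if a measurable statement holds almost surely for $F$, then for each $t\geq0$ it holds almost surely for $T_tF$.

\section{Distribution of inverse temperatures and the universality classes}
\label{sec:classes}

It remains to determine the density of states. Assume that $k_1>0$ almost surely and that, in a large environment, the relative variance of the test particle approaches a positive constant,
\begin{equation}
\label{eq:closure}
\frac{\av{k_{n+1}^2}_n}{\av{k_{n+1}}_n^2}-1\longrightarrow\frac1s\quad\text{in probability.}
\end{equation}
We will show that \emph{under Eqs.~(\ref{eq:balance}) and (\ref{eq:closure}) there is a random variable $\beta>0$, given which the energies are independent, with}
\begin{equation}
\label{eq:super}
P(k|\beta)=\frac{\beta^sk^{s-1}e^{-\beta k}}{\Gamma(s)},\qquad
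\frac{d}{d\beta}\ln P(\beta)=W(\beta)\defeq\int_0^\infty dk\,w(k)P(k|\beta).
\end{equation}

On each event $\{\av{F[k^2]}_n\leq M\}$ the variable $F[k^2]$ is integrable, so \eqref{eq:levy} applies there to $g=k^2$. By \eqref{eq:closure}, the union of these events over $n$ and $M$ has probability one. Hence $F[k^2]=(1+1/s)F[k]^2$ almost surely, which excludes case (b).

In case (a), positivity of $P(\beta|\omega)$ and continuity extend this relation to every $\beta\in I_\omega$. The mean energy $\mathcal E(\beta)\defeq(T_\beta\omega)[k]$ thus obeys $\mathcal E'=-\mathcal E^2/s$. As usual, the variance function determines the exponential family~\cite{Morris}: we find $\mathcal E=s/(\beta-\beta_0)$ and $Z_\omega\propto(\beta-\beta_0)^{-s}$. By uniqueness of the Laplace transform, the energy under $T_\beta\omega$ is gamma distributed with shape $s$ and rate $\beta-\beta_0$, and $I_\omega=(\beta_0,\infty)$. After moving the origin of $\beta$ to $\beta_0$, neither this distribution nor \eqref{eq:pbeta} depends on $\omega$. This proves \eqref{eq:super}.

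Under $P(k|\beta)$, the means of $k$, $k\ln k$ and $k^2$ are $s/\beta$, $(s/\beta)[\psi(s+1)-\ln\beta]$ and $s(s+1)/\beta^2$, where $\psi$ is the digamma function. Three choices of $w$ then give
\begin{subequations}
\label{eq:classes}
\begin{align}
\label{eq:gamma}
w&=\nu k-E_0: & P(\beta)&\propto\beta^{s\nu}\exp(-E_0\beta),\\
w&=b\,k\ln(k/\varepsilon): & P(\beta)&\propto\exp\Big(-\frac{bs}2\big[\ln(\varepsilon\beta)-\psi(s+1)\big]^2\Big),\\
w&=b\,k^2-a\,k: & P(\beta)&\propto\beta^{-as}\exp\Big(-\frac{bs(s+1)}{\beta}\Big).
\end{align}
\end{subequations}
These are the gamma, log-normal and inverse-gamma distributions. Normalization and vanishing at the ends require $\nu,E_0>0$ in the first case, $b>0$ in the second, and $b>0$, $as>1$ in the third.

Conversely, each of these states satisfies its balance law by Section~\ref{sec:temp}. It also satisfies \eqref{eq:closure}, because its conditional second moments are finite for large $n$. Every log-normal and inverse-gamma law occurs, as does every gamma law with finite mean energy. This answers the question of Ref.~\cite{Davis2023} affirmatively.

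If Maxwellian superstatistics is assumed from the start, the balance law for one value of $n\geq1$ is enough. With $\sigma(d\beta)\defeq\beta^{3n/2}P(d\beta)$, it reads
\[
K\int\sigma(d\beta)\,e^{-\beta K}=\int\sigma(d\beta)\Big[\frac{3n}{2\beta}+W(\beta)\Big]e^{-\beta K},\qquad K>0 .
\]
Uniqueness of the Laplace transform gives $\sigma'=[3n/(2\beta)+W]\sigma$, which is the equation for $P(\beta)$ in \eqref{eq:super}.

For the linear law, integrating over $\beta$ with \eqref{eq:gamma} gives exactly \eqref{eq:ref} for every $N$. If the single-particle velocity distribution is isotropic, its density behaves as $|\bm v|^{2s-3}$ near the origin, and so is finite and nonzero there only for $s=3/2$. In that case it is the kappa distribution with the parameters in \eqref{eq:params}. If moreover the test particle is isotropic given the velocities of any environment, then $F$ is isotropic by \eqref{eq:levy}, and hence Maxwellian. The ensemble postulate is then a consequence.

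Neither requirement can be omitted. Independent particles satisfy \eqref{eq:closure} for any energy distribution with relative variance $1/s$. The P\'olya sequence~\cite{BM}, in which particle $n+1$ is drawn from $(\nu G+\sum_{i\leq n}\delta_{\bm v_i})/(\nu+n)$, is symmetric and obeys the linear law, while its single-particle distribution $G$ is arbitrary apart from having finite mean energy.

\section{The kappa distribution from Galilean invariance}
\label{sec:galileo}

Kinetic energy depends on the frame of reference, so it is natural to ask that the linear law hold in more than one frame. Consider a state in the thermodynamic limit whose two-particle velocity distribution has a density, and condition on velocities. We make two requirements.
\begin{enumerate}
\item[(i)] In each of four frames with non-coplanar velocities $\bm c_1,\ldots,\bm c_4$, the energy $k^{(j)}\defeq m(\bm v-\bm c_j)^2/2$ obeys a linear law for all $n$. Its parameters $\nu_j$ and $E_j$ may depend on the frame.
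\item[(ii)] The pressure becomes isotropic: the traceless part of the conditional covariance matrix of $\bm v_{n+1}$ tends to zero in probability.
\end{enumerate}
We will show that \emph{all $\nu_j$ then have a common value $\nu>0$, and the single-particle distribution, in its rest frame, is exactly \eqref{eq:kappa} with}
\begin{equation}
\label{eq:kappaG}
\kappa=3+\frac{3\nu}2 .
\end{equation}
Only velocity moments of first and second order enter these requirements, and the distribution itself is not assumed to be isotropic.

Section~\ref{sec:temp} applies in each frame. Case (b) is excluded, because two particles have equal energies with probability zero. By (ii) and \eqref{eq:levy}, the covariance matrix of $F$ is almost surely a multiple of the identity. Applying the persistence property in each frame in turn, the same is true of the measure proportional to
\[
\exp\Big(-\tau\frac{m\bm v^2}2+m\,\bm\xi\cdot\bm v\Big)F,\qquad(\tau,\bm\xi)=\sum_{j=1}^4t_j\,(1,\bm c_j).
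\]
This holds simultaneously for all rational $t_j>0$, and by continuity for all $t_j>0$. The four vectors $(1,\bm c_j)$ are linearly independent, so for fixed $\tau>0$ the vector $\bm\xi$ ranges over an open set.

The function $\Lambda(\bm\xi)\defeq\ln F[\exp(-\tau k+m\bm\xi\cdot\bm v)]$ is real analytic on $\mathbb R^3$, and its Hessian is $m^2$ times the covariance matrix above. The Hessian is therefore a multiple of the identity everywhere. Since the mixed derivatives vanish, each diagonal entry depends only on its own coordinate. Since the diagonal entries are equal, they are constant. The tilted measure is thus an isotropic Gaussian, and it is nondegenerate because $F$ is not monoenergetic. Undoing the tilt, we find that $F$ is a drifting Maxwellian,
\[
F(d\bm v)=\frac1Z\exp\Big(-\beta\frac{m\bm v^2}2+m\,\bm\eta\cdot\bm v\Big)d\bm v,\qquad Z\propto\beta^{-3/2}\exp\Big(\frac{m\bm\eta^2}{2\beta}\Big),
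\]
with random $\beta>0$ and drift $\bm U=\bm\eta/\beta$.

Let $Q$ be the law of $(\beta,\bm\eta)$ and put $\partial_j\defeq\partial_\beta+\bm c_j\cdot\nabla_{\bm\eta}$. Tilting in frame $j$ translates $(\beta,\bm\eta)$ along $(1,\bm c_j)$. Differentiating \eqref{eq:flow} as before gives, in the sense of distributions on $\beta>0$,
\begin{equation}
\partial_jQ=W_jQ,\qquad W_j=\nu_jF[k^{(j)}]-E_j=-\nu_j\,\partial_j\ln Z+\text{const}.
\end{equation}
It follows that $\sum_j\partial_j^2Q=\sum_j(\partial_jW_j+W_j^2)Q$, so $Q$ has a smooth density by elliptic regularity. Along any segment this density solves a homogeneous linear differential equation of first order, so it is positive everywhere. Equality of the mixed derivatives of $\ln Q$ then requires
\[
0=(\nu_i-\nu_j)\,\partial_i\partial_j\ln Z=(\nu_i-\nu_j)\Big[\frac3{2\beta^2}+\frac m\beta(\bm U-\bm c_i)\cdot(\bm U-\bm c_j)\Big].
\]

Setting $\bm U=\bm c_i$ shows that all $\nu_j$ are equal. Consequently $\ln Q+\nu\ln Z$ is an affine function of $(\beta,\bm\eta)$. Integrability over $\bm\eta$ requires $\nu>0$. Completing the square and using $d\bm\eta=\beta^3d\bm U$, we arrive at
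\begin{equation}
\label{eq:normalgamma}
P(\beta,\bm U)\propto\beta^{\frac{3\nu}2+3}\exp\Big(-\beta\Big[E_*+\frac{\nu m}2(\bm U-\bm U_0)^2\Big]\Big),
\end{equation}
where $\bm U_0$ is constant and integrability over $\beta$ requires $E_*>0$.

Thus $\beta$ is gamma distributed with shape $(3\nu+5)/2$ and rate $E_*$. Given $\beta$, a velocity is Gaussian with mean $\bm U_0$ and variance $(1+1/\nu)/(m\beta)$ per component. Integration over $\beta$ yields
\begin{equation}
P(\bm v)\propto\Big[1+\frac{\nu\,m(\bm v-\bm U_0)^2}{2(1+\nu)E_*}\Big]^{-(\frac{3\nu}2+4)},
\end{equation}
which proves \eqref{eq:kappaG}.

Conversely, every state defined by \eqref{eq:normalgamma} meets both requirements. Its covariance is isotropic, and its mean energy is $E_0/\nu$ with $E_0=E_*+\nu m\bm U_0^2/2$. Conditioning on $n$ particles preserves the form of \eqref{eq:normalgamma}, with $\nu\to\nu+n$ and $E_0\to E_0+K_n$, and this gives \eqref{eq:linear}. The form is also preserved by boosts, so the law holds in every inertial frame. The fluctuating drift gives two velocities a nonzero covariance, so these states do not satisfy \eqref{eq:postulate} in any frame.

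\section{Summary and discussion}

The kappa distribution can be obtained from correlations between identical particles without assuming that the state is a function of the energy. Two conditional moments determine it to within $C/\sqrt N$ in a finite system, and exactly in the thermodynamic limit. In that limit the two requirements have separate roles. The balance law produces the Boltzmann factor and the equation for the distribution of temperatures, while the condition on the variance selects the density of states. The three universality classes correspond to the three functions $w$ in \eqref{eq:classes}.

The condition on the variance can be exchanged for Galilean invariance and isotropic pressure. The two cases have different observable consequences: the slope of $\av{k_2}_1$ against $k_1$ is $3/(2\kappa)$ for the ensemble of Section~\ref{sec:ref}, and $3/(2\kappa-3)$ for the Galilean states, which exist only for $\kappa>3$.

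These results characterize states and do not identify a dynamics that produces the required correlations. We also leave open whether the exponent $1/2$ in \eqref{eq:main} is optimal, and whether it would suffice to condition on the total energy of the environment instead of its individual energies.

\end{document}
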